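# Feedback-enhanced nuclear magnetic resonance with a superconducting flux qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that feedback on the nuclear spins changes how the sensitivity of nuclear magnetic resonance (NMR) with a superconducting flux qubit (FQ) scales with time. After each readout of the FQ, all spins are rotated by a small angle whose sign is the readout result. This turns spin noise into a magnetization of known direction, which the FQ then measures. The amplitude signal-to-noise ratio grows linearly with the accumulation time, even for an unpolarized sample. For many weakly coupled spins we prove two bounds, both including measurement back-action. Without feedback on the spins, the significance of a detection grows at most as the square root of the time. With arbitrary feedback, no sequence of FQ measurements and spin rotations beats our scheme at large significance, even in the leading constant. For the device analyzed by Miyanishi *et al.*, which detects about $10^8$ protons in one second, the minimum detectable number becomes $1\times10^6$ in 100 s and $2\times10^5$ in ten minutes, provided the magnetization lives that long. These values are 13 and 30 times below those of their Ramsey scheme at equal times.

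## I. Introduction

Qubit sensors extend NMR to samples far too small for inductive detection. The best developed example is the nitrogen-vacancy center in diamond [1]. A superconducting flux qubit (FQ) suits micrometer-sized samples at millikelvin temperatures, and it has reached a sensitivity of about 20 electron spins in one second [2]. Miyanishi *et al.* [3] analyzed NMR with an FQ, using a Ramsey measurement and dynamical decoupling. They found a minimum detectable density of about $10^{21}\,\mathrm{cm^{-3}}$ and a minimum detectable number of about $10^8$ in one second. Both fall as $T_{\rm tot}^{-1/2}$ with the accumulation time $T_{\rm tot}$.

More efficient protocols are known for diamond sensors. They include quantum heterodyne detection [4], synchronized readout of the mean polarization [5], and rectification of the statistical signal in the sensor or in the data [6]. A recent unified analysis finds a detectable number proportional to $T_{\rm tot}^{-1/2}$ for all of them when traces of fixed length are averaged [7]. In these protocols the measurement results never affect the sample.

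Feedback on the sample has also been studied. Budakian *et al.* [8] and Peddibhotla *et al.* [9] rectified and captured spin fluctuations with a force microscope, and the latter proposed this as a way to enhance weak signals. The detector must resolve a fluctuation in real time, and the waiting time for a capture grows exponentially with the square of its size. Elsayed and Fine [10] showed numerically that feedback can accumulate a conserved magnetization in a classical spin lattice; see also Ref. [11]. Jacobs [12] showed that a single qubit is purified fastest if feedback keeps its Bloch vector perpendicular to the measured axis. Our pulse rule is that of Jacobs, applied to a whole ensemble. Learning a random target before probing it is also the idea behind detection by time reversal in radar [13].

Here we determine the sensitivity that such feedback gives with a noisy qubit, and prove that it is optimal. One binary record and one global pulse per readout polarize all the spins at once, each at the single-qubit rate of Ref. [12]. No individual fluctuation has to be resolved. To detect an unpolarized sample with a significance of $z$ standard deviations, the scheme needs a number of spins proportional to $z/T_{\rm tot}$. Every protocol without feedback on the spins needs at least of order $z^2/T_{\rm tot}$.

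Section II defines the model. Section III presents the scheme and the two bounds. Section IV evaluates the detectable density and number, and Sec. V concludes. Two lemmas are proved in the appendices.

## II. Sensing nuclear spins with a qubit

### A. A single shot

As in Ref. [3], the sample contains $N$ non-interacting spins $1/2$ with mean Larmor frequency $\omega$. Each starts in the state $(1+p\hat\sigma_z)/2$, where $p\ge0$. We set $\hbar=1$, use the rotating frame, and neglect energy relaxation of the nuclei unless stated otherwise.

In one *shot* the FQ is prepared in $|+\rangle$, evolves under a pulse sequence of length $\tau$, and is read out. To leading order in the ratio of the coupling to $\omega$, which is about $10^{-6}$, the evolution is

$$
\exp\!\left(-\tfrac i2\hat\sigma_z^{\rm (FQ)}\hat\Phi\right),\qquad \hat\Phi=\sum_j\phi_j\,\mathbf n_j\cdot\hat{\boldsymbol\sigma}_j . \tag{1}
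$$

For a spin echo, $\phi_j=2g_j[1-\cos(\omega\tau/2)]/\omega$, where $g_j$ is the transverse coupling. The unit vector $\mathbf n_j$ is then transverse, and we call it the $x$ axis of spin $j$. For a Ramsey sequence, $\mathbf n_j$ is the $z$ axis and $\phi_j$ is $\tau$ times the longitudinal coupling.

With readout phase $\chi$, the outcome $s=\pm1$ has probability

$$
\tfrac12\left[1+s\,c\,\langle\sin(\hat\Phi+\chi)\rangle\right],\qquad c=Ve^{-\tau/T_2}. \tag{2}
$$

Here $V$ is the visibility and $T_2$ is the dephasing time of the FQ under the sequence. The choice $\chi=\pi/2$ gives the echo signal of Ref. [3]. As in that work, the FQ noise is independent from shot to shot. We call $h_j=c\phi_j$ the sensitivity of a shot to spin $j$.

### B. General protocols

A *protocol* consists of $R=T_{\rm tot}/T_{\rm rep}$ shots, where $T_{\rm rep}$ is the repetition time. Between shots each spin may undergo its own rotation. The rotations, the readout phases and the choice of pulse sequence may depend on all earlier outcomes. We require that the contrasts $c_k$ lie in a fixed interval $[c_-,c_+]\subset(0,1)$, and we let $h_j$ denote the sensitivity of the best sequence available.

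The rotations may also depend on random variables drawn in advance. This covers static detunings and any unital single-spin noise. We count these variables as part of the record $\mathbf s=(s_1,\dots,s_R)$, which only strengthens the upper bounds. Our scheme does not use their values.

In the frame that follows the rotations, shot $k$ measures $\hat\Phi_k=\mathbf w_k\cdot\hat{\boldsymbol\sigma}/c_k$, where $\hat{\boldsymbol\sigma}$ lists all $3N$ Pauli operators. The vector $\mathbf w_k\in\mathbb R^{3N}$ is fixed by the earlier record, and its block for spin $j$ has length at most $h_j$. The protocol is *open loop* if the $\mathbf w_k$ do not depend on the outcomes. Its readout phases and data processing may still be adaptive. The schemes of Refs. [3–6] are of this type, if a memory that stores an outcome is counted as a readout.

We define

$$
a^2=\sum_jh_j^2,\qquad \lambda=Ra^2,\qquad \nu=Np^2 . \tag{3}
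$$

Thus $\lambda$ is proportional to $NT_{\rm tot}$. The *weak-coupling limit* is $R\to\infty$ and $R\max_jh_j^2\to0$ at fixed $\lambda$ and $\nu$. In the examples of Sec. IV, $R\ge10^4$ and $Rh_j^2\lesssim10^{-5}$.

The task is to decide whether the spins are present. Let $P_0$ be the law of the record without spins, $\alpha$ the false-alarm probability, and $\beta$ the probability of missing the spins. The *significance* $z\ge0$ is the point at which the upper tail of the standard normal distribution equals $\alpha$. It satisfies $z^2\le2\ln(1/\alpha)$.

### C. Reduction to a Gaussian model

Let $\bar{\mathbf x}$ be the initial mean of $\hat{\boldsymbol\sigma}$, so that $|\bar{\mathbf x}|^2=\nu$. For $v\ge1$, replace $\hat{\boldsymbol\sigma}$ by a classical random vector $\mathbf x\sim\mathcal N(v\bar{\mathbf x},v\mathbb 1)$, and call the resulting law of the record $P_v$. The physical case is $v=1$; the other values are used in one proof.

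**Lemma 1.** In the weak-coupling limit, the total variation distance between $P_1$ and the exact quantum law of the record tends to zero, uniformly over protocols.

Next define

$$
\xi_k=\frac{s_k\cos\chi_k}{1+s_kc_k\sin\chi_k},\qquad
\mathbf b=\sum_k\xi_k\mathbf w_k,\qquad
M=\sum_k\xi_k^2\,\mathbf w_k\mathbf w_k^{T}. \tag{4}
$$

Let $\ell=P(\mathbf s|\mathbf x)/P_0(\mathbf s)$ and $L_v=P_v(\mathbf s)/P_0(\mathbf s)$. Let $Q_0$ be the law under which $\mathbf x\sim\mathcal N(v\bar{\mathbf x},v\mathbb 1)$ and $\mathbf s\sim P_0$ are independent.

**Lemma 2.** Fix $v\ge1$. Along any sequence of protocols in the weak-coupling limit, $\ell$ is uniformly integrable under $Q_0$. Moreover $\operatorname{Tr}M\le\lambda+o(1)$ and

$$
\ln\ell=\mathbf b\cdot\mathbf x-\tfrac12\mathbf x^TM\mathbf x+o(1), \tag{5}
$$

$$
2\ln L_v=(\bar{\mathbf x}+\mathbf b)^T(M+v^{-1})^{-1}(\bar{\mathbf x}+\mathbf b)-v\nu-\ln\det(1+vM)+o(1). \tag{6}
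$$

Here $o(1)$ tends to zero in probability under $Q_0$. By uniform integrability at $v=1$, the remainders that depend only on the record also vanish under $P_1$.

## III. NMR with feedback on the nuclear spins

### A. The scheme and its signal

We treat two cases: $p=0$ with arbitrary couplings, and $p>0$ with equal couplings $h_j=h$. Put $k_0=\nu/a^2$, which equals $p^2/h^2$ in the second case.

Between shots the spins precess about $z$ by random angles. We assume that these are independent and identically distributed for different spins, and stationary in time. We also assume that the free-induction decay $C(n)$, the mean cosine of the angle accumulated in $n$ cycles, tends to zero as $n\to\infty$. The static Gaussian line of Ref. [3], of any width $\tilde\Gamma>0$, gives $C(n)=\exp[-(n\tilde\Gamma T_{\rm rep})^2/4]$. Markovian dephasing also qualifies.

The scheme has two stages, both using echo shots with $\chi=0$.

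*Pumping.* For $k=1,\dots,K$, perform a shot and obtain $s_k$. Then rotate every spin about its $y$ axis so that, in the Heisenberg picture,

$$
\hat\sigma_z\to\cos\theta_k\,\hat\sigma_z+s_k\sin\theta_k\,\hat\sigma_x,\qquad \sin\theta_k=(k+k_0)^{-1/2}. \tag{7}
$$

*Detection.* Turn the $z$ component into the $x$ component with a $\pi/2$ pulse, and measure it with the remaining shots. Nuclear $\pi$ pulses between the shots refocus the static detunings. (Irreversible dephasing is discussed in Sec. IV C.) The signal is

$$
Y=(R-K)^{-1/2}\sum_{k>K}s_k . \tag{8}
$$

Without spins, $Y$ has mean zero and unit variance and is asymptotically normal. Put $\lambda_{\rm p}=Ka^2$ and $\lambda_{\rm d}=\lambda-\lambda_{\rm p}$. We now prove that with spins, in the weak-coupling limit at fixed $K/R$,

$$
Y\ \longrightarrow\ \mathcal N\!\left(\sqrt{\lambda_{\rm d}(\nu+\lambda_{\rm p})},\ 1+\lambda_{\rm d}\right). \tag{9}
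$$

By Lemma 1 we may use the Gaussian model. In this proof $\mathbf b$, $M$ and $\ell$ refer to the pumping stage only.

Let $\mathbf u_k$ and $\mathbf e_k$ be the unit vectors in $\mathbb R^{3N}$ that represent $a^{-1}\sum_jh_j\hat\sigma_{x,j}$ and $a^{-1}\sum_jh_j\hat\sigma_{z,j}$ at shot $k$. Then $\mathbf w_k=a\mathbf u_k$, $\xi_k=s_k$ and $\bar{\mathbf x}=a\sqrt{k_0}\,\mathbf e_1$. Precession about $z$ does not change $\mathbf e_k$, so Eq. (7) gives

$$
\sqrt{k+k_0}\;\mathbf e_{k+1}=\sqrt{k-1+k_0}\;\mathbf e_k+s_k\mathbf u_k .
$$

Summing over $k$ yields, for every record,

$$
\bar{\mathbf x}+\mathbf b=\sqrt{\nu+\lambda_{\rm p}}\;\mathbf e_{K+1}. \tag{10}
$$

The pulses therefore collect everything that has been learned about the spins in one known collective component.

Next we show that $M=a^2\sum_k\mathbf u_k\mathbf u_k^T$ vanishes in Hilbert–Schmidt norm. Divide the shots into blocks of $n$. The triangle and Jensen inequalities give

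$$
\mathbb E\|M\|_2\le a^2\sum_{\rm blocks}\Big[\sum_{k,l\in{\rm block}}\mathbb E(\mathbf u_k\cdot\mathbf u_l)^2\Big]^{1/2}.
$$

Without the feedback pulses, independence of the spins gives $\mathbb E(\mathbf u_k\cdot\mathbf u_l)^2\le C(|k-l|)^2+\max_jh_j^2/a^2$. The pulses change $\mathbf u_k\cdot\mathbf u_l$ by at most the sum of their angles in the block, and $\theta_k\le\pi/(2\sqrt k)$. Hence, for each fixed $n$,

$$
\limsup\mathbb E\|M\|_2\le\lambda_{\rm p}\Big[n^{-2}\sum_{k,l=1}^nC(|k-l|)^2\Big]^{1/2}.
$$

The right side tends to zero as $n\to\infty$.

Under $Q_0$, given the record, $\mathbf x^TM\mathbf x$ has mean $\lambda_{\rm p}+\bar{\mathbf x}^TM\bar{\mathbf x}$ and variance $2\|M\|_2^2+4|M\bar{\mathbf x}|^2$. It therefore tends to $\lambda_{\rm p}$. By Eq. (5), $\ell-\ell'\to0$ in probability, where $\ell'=\exp(\mathbf b\cdot\mathbf x-\lambda_{\rm p}/2)$. Equation (10) bounds $|\mathbf b|$, so $\ell'$ is uniformly integrable, like $\ell$. Thus $\mathbb E|\ell-\ell'|\to0$.

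By Eq. (10), multiplying the density of $\mathcal N(\bar{\mathbf x},\mathbb 1)$ by $\ell'$ gives exactly the density of $\mathcal N(\sqrt{\nu+\lambda_{\rm p}}\,\mathbf e_{K+1},\mathbb 1)$. The stored component $X=\mathbf e_{K+1}\cdot\mathbf x$ therefore tends in law to $\mathcal N(\sqrt{\nu+\lambda_{\rm p}},1)$. Given $X$, the detection outcomes are independent with mean $c\sin(aX/c)$. By the central limit theorem, $Y$ tends to $\sqrt{\lambda_{\rm d}}X$ plus an independent standard normal variable. This proves Eq. (9).

As for the Ramsey scheme of Ref. [3], the signal-to-noise ratio $S$ is the mean signal divided by the projection noise of the FQ. It is largest for $K=\max\{0,(R-k_0)/2\}$, where

$$
S=\max_{0\le\mu\le\lambda}\sqrt{\mu(\lambda+\nu-\mu)}=
\begin{cases}(\lambda+\nu)/2,&\lambda\ge\nu,\\[2pt] \sqrt{\lambda\nu},&\lambda\le\nu.\end{cases} \tag{11}
$$

Neither $K$ nor the angles depend on the unknown $N$. For $\lambda\le\nu$ there is no pumping, and the scheme reduces to synchronized readout of the thermal polarization [5]. For longer times $S$ grows linearly with $T_{\rm tot}$.

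A threshold test on $Y$ with miss probability $\beta$ has significance

$$
z=S-z_\beta\sqrt{1+\lambda_{\rm d}}, \tag{12}
$$

where $z_\beta$ is the upper $\beta$ point of the standard normal distribution. Since $S\ge\lambda/2$, this is $S[1+O(\lambda^{-1/2})]$ at fixed $\beta$.

### B. Exact solution for a finite sample

No limit is needed if the couplings are equal and the spins dephase completely and independently between pumping shots. Assume $(N+K+k_0)\phi^2\le1/4$. With $\hat U=e^{i\hat\Phi/2}$, a shot with outcome $s$ maps a spin observable $\hat A$ to

$$
\tfrac14(\hat U\hat A\hat U^\dagger+\hat U^\dagger\hat A\hat U)+\frac{sc}{4i}(\hat U\hat A\hat U-\hat U^\dagger\hat A\hat U^\dagger). \tag{13}
$$

Let $p_k=\langle\hat\sigma_{z,j}\rangle$ and $q_k=\langle\hat\sigma_{z,i}\hat\sigma_{z,j}\rangle$, with $i\ne j$, after $k$ cycles. We insert Eq. (7) into Eq. (13), sum over $s$, and use that the state before each shot is diagonal.

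The first term of Eq. (13) multiplies each $\hat\sigma_z$ by $\cos\phi$, up to off-diagonal operators. The second term produces the operators $\hat\sigma_{x,j}\sin\hat\Phi$ and $\hat\sigma_{z,i}\hat\sigma_{x,j}\sin(\hat\Phi-\phi\hat\sigma_{x,i})$. Their diagonal parts are $\sin\phi\cos^{N-1}\phi$ and $\hat\sigma_{z,i}\sin\phi\cos^{N-2}\phi$. With $\tilde h=c\sin\phi\cos^{N-1}\phi$, we obtain

$$
\begin{aligned}
p_k&=\cos\theta_k\cos\phi\;p_{k-1}+\tilde h\sin\theta_k,\\
q_k&=\cos^2\theta_k\cos^2\phi\;q_{k-1}+2\cos\theta_k\sin\theta_k\,\frac{\tilde h}{\cos\phi}\,p_{k-1}.
\end{aligned} \tag{14}
$$

The first line reads $\sqrt{k+k_0}\,p_k=\cos\phi\sqrt{k-1+k_0}\,p_{k-1}+\tilde h$, with $p_0=h\sqrt{k_0}$. Since $h\cos^N\phi\le\tilde h\le h$, iteration gives

$$
\left[1-\tfrac12(N+K)\phi^2\right]\sqrt{p^2+Kh^2}\ \le\ p_K\ \le\ \sqrt{p^2+Kh^2}. \tag{15}
$$

The polarization grows as the square root of the pumping time, almost independently of $N$. Longitudinal relaxation at rate $\Gamma$ would reduce the lower bound by at most a factor $e^{-\Gamma KT_{\rm rep}}$.

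The covariance $\kappa_k=q_k-p_k^2$ starts at zero and obeys

$$
\kappa_k=\cos^2\theta_k\cos^2\phi\;\kappa_{k-1}+\tilde h\sin\theta_k\left(2p_{k-1}\cos\theta_k\sin\phi\tan\phi-\tilde h\sin\theta_k\right).
$$

Because $p_{k-1}\le h/\sin\theta_k$, the last bracket is at most $c\sin\theta_k\tan\phi\,[2(k+k_0)\phi^2-\cos^N\phi]$, which is negative. Hence $\kappa_K\le0$, and $\hat Z=\sum_j\hat\sigma_{z,j}$ has variance at most $N$.

The detection shots conserve the stored $\hat Z$. Given its value $Z$, their outcomes are independent with mean $c\sin\phi Z$. The first two derivatives of the sine are bounded by one, so

$$
\left|\frac{\mathbb EY}{c\sqrt{R-K}}-\sin(N\phi p_K)\right|\le\frac{N\phi^2}{2},\qquad \operatorname{Var}Y\le1+\lambda_{\rm d}. \tag{16}
$$

Equations (15) and (16) are a finite-size version of Eq. (9) with explicit errors.

### C. Bound for open-loop protocols

Put $t_k=\mathbf w_k\cdot\mathbf x$. Under $P_0$, given the earlier record, $\xi_k$ has mean zero and variance $\cos^2\chi_k/(1-c_k^2\sin^2\chi_k)\le1$. This variance is the Fisher information of the shot about $t_k$ at $t_k=0$. The relative entropy between the outcome distributions with and without spins is therefore at most $t_k^2/2+O(|t_k|^3)$.

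In an open-loop protocol $\mathbf w_k$ is independent of $\mathbf x$. Thus $\mathbb Et_k^2\le a^2(1+\nu)$ and $\mathbb E|t_k|^3=O(R^{-3/2})$. By the chain rule, the relative entropy for the pair $(\mathbf x,\mathbf s)$ is at most $\lambda(1+\nu)/2+o(1)$. By data processing, it is at least $(1-\beta)\ln(1/\alpha)-\ln2$. With Lemma 1, every open-loop protocol satisfies, in the weak-coupling limit,

$$
z^2\le\frac{\lambda(1+\nu)+2\ln2}{1-\beta}. \tag{17}
$$

For a given sample and miss probability, its significance grows at most as $\sqrt{T_{\rm tot}}$. Equation (12) exceeds this bound by a factor that increases without limit.

### D. Bound for all protocols

Now take an arbitrary protocol and test with $\beta<1$, and define

$$
A=\lambda+\nu,\qquad r=\ln\frac2{1-\beta},\qquad \delta=2\sqrt{2rA}+2r .
$$

We prove that, in the weak-coupling limit,

$$
2\ln(1/\alpha)\le S^2+A+(1+\lambda)(1+\delta)+2r, \tag{18}
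$$

with $S$ given by Eq. (11). Terms $o(1)$ are omitted below.

Let $\mathbf m=(1+M)^{-1}(\bar{\mathbf x}+\mathbf b)$ and $W=\operatorname{Tr}[M(1+M)^{-1}]$. Let $\mu\le\lambda$ be the largest eigenvalue of $M$. This eigenvalue contributes less than one to $W$, so

$$
W\le\min\{\lambda,\ 1+\lambda-\mu\}. \tag{19}
$$

Physically, shots spent on one collective component yield almost no new polarization.

For $y\ge0$ and $v>1$ we have

$$
\frac1{y+v^{-1}}-\frac1{y+1}\ge\frac{1-v^{-1}}{(1+y)^2},\qquad
\ln\frac{1+vy}{1+y}\le\frac{(v-1)y}{1+y}.
$$

Applying these to the eigenvalues of $M$ in Eq. (6) gives

$$
2\ln(L_v/L_1)\ge(1-v^{-1})|\mathbf m|^2-(v-1)(\nu+W).
$$

Under $P_1$ the ratio $L_v/L_1$ has mean one, so it exceeds $e^r$ with probability at most $e^{-r}$. Choose $v=1+\sqrt{2r/A}$. Outside that event, Eq. (19) gives

$$
|\mathbf m|^2\le v(\nu+W)+\frac{2rv}{v-1}\le A-\mu+1+\delta .
$$

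Equation (6) with $v=1$ then yields

$$
2\ln L_1\le(1+\mu)|\mathbf m|^2\le S^2+A+(1+\lambda)(1+\delta)\equiv2\Theta .
$$

Any test therefore has $1-\beta\le e^{-r}+\alpha e^{\Theta}$. Since $1-\beta=2e^{-r}$, this is Eq. (18). Lemma 1 transfers it to the quantum model.

Taking $\mu=\lambda/2$ in Eq. (11) shows that $S^2\ge\lambda A/4$. At fixed $\beta$, Eq. (18) thus gives $z\le S[1+O(\lambda^{-1/2})]$. Together with Eq. (12), the largest attainable significance is

$$
\boxed{\,z_{\max}=S\,\bigl[1+O(\lambda^{-1/2})\bigr]\,} \tag{20}
$$

and our scheme attains it. For $\lambda\ge\nu$ the optimal false-alarm probability is $\exp\{-[1+o(1)](\lambda+\nu)^2/8\}$, whose exponent is quadratic in time.

There is also a bound at any confidence level. Equation (6) implies $L_1\ge e^{-A/2}$, and hence

$$
\lambda+\nu\ge2\ln\frac{1-\alpha}{\beta}. \tag{21}
$$

For fixed errors with $\alpha+\beta<1$, no protocol can make the detectable number fall faster than $1/T_{\rm tot}$.

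## IV. The detectable density and number with feedback

We use the parameters of Ref. [3]: protons at $T=20$ mK and 4 mT, $V=0.79$, $T_{\rm rep}\simeq100\ \mu$s, $T_2^*=1\ \mu$s, and $T_2=5\ \mu$s for the echo. Then $\omega=1.07\times10^6\ \mathrm{s^{-1}}$. The choice $\tau=4.5\ \mu$s gives $c=0.321$ and $h_j=g_j\times1.05\ \mu$s. For all schemes we take the thermal polarization $p=\tanh(\omega/2k_BT)=2.04\times10^{-4}$; the expression $\omega/k_BT$ printed in Ref. [3] is twice as large. All numbers below are evaluations of closed formulas.

### A. The minimum detectable density

For an unpolarized sample, both our signal and the echo signal of Ref. [3] depend on the sample only through $G=\sum_jg_j^2$. This is proportional to the density.

At the optimal field of 1.8 mT, the echo formula and detection criterion of Ref. [3] require $G\simeq1.8\times10^9\ \mathrm{s^{-2}}$ in one second. This is the case for which that work reports $10^{21}\ \mathrm{cm^{-3}}$. Its best multipulse sequence requires about $6\times10^8\ \mathrm{s^{-2}}$, if dephasing is counted over the whole sequence. Setting $S=1$ in Eq. (11) gives $G=1.8\times10^8\ \mathrm{s^{-2}}\times(1\ \mathrm s/T_{\rm tot})$. For the same geometry, therefore,

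$$
\rho_{\min}\simeq10^{20}\ \mathrm{cm^{-3}}\times\frac{1\ \rm s}{T_{\rm tot}}. \tag{22}
$$

This value assumes that every spin is rotated by the same angle about its own $y$ axis. For an extended sample that requires an RF field shaped like the field of the FQ and pulses compensated for its amplitude. A single straight RF line suffices only for a small sample, which we consider next.

### B. The minimum detectable number

Take equal couplings $g=1.34\ \mathrm{s^{-1}}$. This is the value 0.15 μm from a wire carrying the persistent current of 180 nA, at the detuning of 0.112 GHz and gap of 5.37 GHz used in Ref. [3]. Then $h=1.40\times10^{-6}$ and $k_0=2.1\times10^4$, so pumping is useful beyond 2.1 s. In that range $S=1$ gives

$$
N_{\min}=\frac{2}{Rh^2+p^2}\simeq1.0\times10^8\times\frac{1\ \rm s}{T_{\rm tot}+2.1\ \rm s}. \tag{23}
$$

The Ramsey scheme of Ref. [3], with the same coupling and saturated spins, gives $N_{\min}=e/(pVgT_2^*\sqrt R)$. This reproduces its value of about $10^8$ in one second.

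| $T_{\rm tot}$ | Ramsey scheme [3] | Synchronized readout ($K=0$) | Present scheme |
|---|---|---|---|
| 1 s | $1.3\times10^8$ | $3.5\times10^7$ | $3.5\times10^7$ |
| 10 s | $4.0\times10^7$ | $1.1\times10^7$ | $8.4\times10^6$ |
| 100 s | $1.3\times10^7$ | $3.5\times10^6$ | $1.0\times10^6$ |
| 600 s | $5.1\times10^6$ | $1.4\times10^6$ | $1.7\times10^5$ |

The gain in the first row comes entirely from the known synchronized readout. In the last row, pumping raises the polarization to $2.4\times10^{-3}$, twelve times the thermal value. In the setting of Sec. III B, Eqs. (15) and (16) show that the exact mean signal for every entry of the last column is within 2% of $S=1$.

At $S\simeq1$, an open-loop measurement of one long-lived spin fluctuation can compete with our scheme, and Eq. (21) shows that only a constant factor remains to be gained there. The advantage over *all* open-loop protocols appears when a clear signal is needed. For $N=10^7$, $T_{\rm tot}=600$ s and $\beta=0.1$, we have $\lambda=118$ and $\nu=0.42$. Equation (12) gives $z=49$, whereas Eq. (17) limits every open-loop protocol to $z<14$. The Ramsey scheme has a signal-to-noise ratio of 2 for this sample.

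### C. Requirements

The sign of each RF pulse must be chosen within one repetition time. We have assumed ideal pulses and, like Ref. [3], no interactions between the nuclei.

The strongest assumption is that the magnetization survives the whole run, including the detection stage in the transverse plane. If transverse dephasing is irreversible, the stored component can stay along $z$ and be read with Ramsey shots. For Ramsey sensitivities $\varrho h_j$, the derivation of Eq. (9) is unchanged except that $\lambda_{\rm d}$ becomes $\varrho^2\lambda_{\rm d}$. The signal is still linear in time and is multiplied by $\varrho$, which is 0.28 for equal longitudinal and transverse couplings. This version needs only a long longitudinal relaxation time, which can reach hours in cold solids [9].

## V. Conclusion

Conditioning one small RF pulse on each readout lets an FQ build up the nuclear magnetization that it later detects. The signal-to-noise ratio is $N(Rh^2+p^2)/2$ once $Rh^2\ge p^2$, and so grows linearly with time. In the weak-coupling limit and at large significance, this is the best possible among protocols made of FQ shots and single-spin rotations, and no open-loop protocol has the same scaling. The bounds do not cover control that entangles the nuclei directly, or coherent transfer of polarization from the sensor. The results rest only on Eqs. (1) and (2), so they apply to other qubit sensors coupled weakly to immobile spins.

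## Appendix A: Proof of Lemma 1

We use Lindeberg's method [14] and replace the spins by Gaussian vectors one at a time. Consider the step for spin $j$. We condition on the vectors already substituted and on the random variables drawn in advance.

Put $y_j=\sqrt R\,h_j/c_-$. Multiply all phases of spin $j$ by $\zeta/y_j$, and replace its polarization by $\eta$, where $\zeta$ and $\eta$ are complex. The physical point is $(\zeta,\eta)=(y_j,p)$. In each shot the phase of this spin is now $\zeta f$, with $f$ real and $|f|\le R^{-1/2}$.

Dephasing of the FQ commutes with Eq. (1) and can be absorbed into the readout. A shot therefore has Kraus operators $\langle e_{s,i}|\exp(-i\hat\sigma_z^{\rm(FQ)}\hat\Phi/2)|+\rangle$, with $\sum_{s,i}|e_{s,i}\rangle\langle e_{s,i}|=1$. The terms of $\hat\Phi$ commute, so the sum of $\hat K^\dagger\hat K$ over these operators is

$$
\cosh(f\operatorname{Im}\zeta)\le e^{|\zeta|^2/2R}.
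$$

Let $\hat K_{\mathbf s,\mathbf i}(\zeta)$ be their product along a record. Summing from the last shot backwards gives $\sum\hat K_{\mathbf s,\mathbf i}^\dagger\hat K_{\mathbf s,\mathbf i}\le e^{|\zeta|^2/2}$, also for adaptive protocols. The functions

$$
F_{\mathbf s}(\zeta,\eta)=\sum_{\mathbf i}\operatorname{Tr}\left[\hat K_{\mathbf s,\mathbf i}(\zeta)\,\hat\rho(\eta)\,\hat K_{\mathbf s,\mathbf i}(\zeta^*)^\dagger\right]
$$

are entire and equal the record probabilities at the physical point. For $|\eta|\le1$ the initial operator $\hat\rho(\eta)$ has trace norm at most 2. Its singular value decomposition and the Cauchy–Schwarz inequality then give $\sum_{\mathbf s}|F_{\mathbf s}|\le2e^{|\zeta|^2/2}$.

Define $\tilde F_{\mathbf s}$ in the same way, with spin $j$ replaced by a vector $\mathbf x_j\in\mathbb R^3$ of unit covariance and mean $\eta$ along $z$. For fixed $\mathbf x_j$ the same argument gives the bound $e^{|\zeta|^2|\mathbf x_j|^2/2}$. The complex Gaussian density has modulus at most $(2\pi)^{-3/2}e^{-|\mathbf x_j|^2/2+|\mathbf x_j|+1/2}$. Hence $\sum_{\mathbf s}|F_{\mathbf s}-\tilde F_{\mathbf s}|$ is bounded by an absolute constant on $|\zeta|\le1/2$, $|\eta|\le1$, where both functions are analytic.

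For a fixed record all measured directions are fixed. The coefficients of $\zeta^0$ and $\zeta^1$ in $F_{\mathbf s}$ and $\tilde F_{\mathbf s}$ agree for every $\eta$, because the first moments agree. The coefficients of $\zeta^2$ agree at $\eta=0$, because $\frac12\operatorname{Tr}(\hat\sigma_m\hat\sigma_n)=\delta_{mn}$ in either order. Cauchy's estimates now give

$$
\sum_{\mathbf s}|F_{\mathbf s}-\tilde F_{\mathbf s}|\le C_0\left(|\zeta|^3+|\eta||\zeta|^2\right)
$$

for $|\zeta|\le1/4$ and $|\eta|\le1/2$, with an absolute constant $C_0$. Summing over $j$ bounds the distance between the two laws by

$$
C_0\,c_-^{-3}\,\lambda\left(\sqrt R\max_jh_j+p\right).
$$

In the weak-coupling limit $N\to\infty$, so $p=\sqrt{\nu/N}\to0$ and this bound vanishes. ∎

## Appendix B: Proof of Lemma 2

The argument follows the usual pattern of local asymptotic normality [15], with estimates that do not depend on the dimension. Constants may depend on $\lambda$, $\nu$, $v$ and $c_\pm$.

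*Expansion.* With $t_k=\mathbf w_k\cdot\mathbf x$, shot $k$ contributes to $\ln\ell$ the term

$$
\ln\frac{1+s_kc_k\sin(\chi_k+t_k/c_k)}{1+s_kc_k\sin\chi_k}=\xi_kt_k-\tfrac12(\xi_k^2+\xi_k')t_k^2+O(|t_k|^3),
$$

where $\xi_k'=s_k\sin\chi_k/[c_k(1+s_kc_k\sin\chi_k)]$. Under $Q_0$, both $\xi_k$ and $\xi'_k$ are bounded and have mean zero given $\mathbf x$ and the earlier record. Given the record, $t_k$ is Gaussian with $\mathbb E|t_k|^n=O(R^{-n/2})$. The martingale $\sum_k\xi'_kt_k^2$ therefore has variance $O(1/R)$, and $\mathbb E\sum_k|t_k|^3=O(R^{-1/2})$. This proves Eq. (5).

The conditional variance of $\xi_k$ is at most one, so $\mathbb E|\mathbf b|^2\le\lambda$. For the same reason, $\operatorname{Tr}M$ is at most $\lambda$ plus a martingale of variance $O(1/R)$.

*Uniform integrability.* Let $Q=\ell Q_0$, and let $D_k$ be the relative entropy of $Q$ to $Q_0$ for $\mathbf x$ and the first $k$ shots. The outcome probabilities are bounded away from zero and change by at most $|t_k|/2$. Hence $D_k-D_{k-1}\le C_1\mathbb E_Qt_k^2$.

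Put $H=[\mathbf w_k\cdot(\mathbf x-v\bar{\mathbf x})]^2/(4va^2)$. Under $Q_0$ the bracket is conditionally Gaussian with mean zero and variance at most $va^2$, so $\mathbb E_{Q_0}e^H\le\sqrt2$. The variational inequality for relative entropy gives $\mathbb E_QH\le D_{k-1}+\ln\sqrt2$. Since $t_k^2\le a^2(2v^2\nu+8vH)$, we obtain

$$
1+D_k\le(1+C_2/R)(1+D_{k-1}).
$$

Thus $\mathbb E_{Q_0}[\ell\ln\ell]=D_R\le e^{C_2}$, and $\ell$ is uniformly integrable.

*Integration over $\mathbf x$.* Let $\ell_G=\exp(\mathbf b\cdot\mathbf x-\mathbf x^TM\mathbf x/2)$. By Eq. (5), $\ell-\ell_G\to0$ in probability. On the event $|\mathbf b|\le B$, the variable $\ell_G\le e^{\mathbf b\cdot\mathbf x}$ has a bounded second moment, so the convergence holds in mean there. The complementary event has probability at most $\lambda/B^2$, and $B$ is arbitrary. Hence $L_v-\mathbb E_{\mathbf x}\ell_G\to0$ in probability.

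Completing the square shows that $2\ln\mathbb E_{\mathbf x}\ell_G$ is the right side of Eq. (6) without the remainder. It is at least $-v(\nu+\operatorname{Tr}M)$, so $\mathbb E_{\mathbf x}\ell_G$ is bounded away from zero. Taking logarithms proves Eq. (6). ∎
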